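\documentclass[reqno,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\bD}{\mathbb D}
\newcommand{\bT}{\mathbb T}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\js}{\langle s\rangle}

\title{A Weyl law for the zeros of inner functions with random Clark measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the inner function $\varphi$ whose Clark measure has independent, rotation invariant Verblunsky coefficients with $\mathbb E|\alpha_j|^2\sim4\kappa/j$. This class contains subcritical and critical Gaussian multiplicative chaos, with $\kappa=\gamma^2/8$, and continues it by discrete measures. We show that $\varphi$ is almost surely an indestructible Blaschke product. For $\kappa<1/2$ we prove that almost surely, for all $a\in\mathbb D$ at once, the number of solutions of $\varphi(z)=a$ in $|z|<1-h$ is asymptotic to $C_\kappa W(a)h^{\kappa-1}(\log 1/h)^{-3/2}$, where $W$ is a positive random eigenfunction of the hyperbolic Laplacian. We also find the limiting distribution of their arguments. For $\kappa\ge1/2$ the exponent of convergence of the solutions is $1/(4\kappa)$. The zeros thus have a phase transition at $\gamma=2$, beyond the critical value $\sqrt2$ of the chaos.
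\end{abstract}

\maketitle

\section{Introduction and main results}

Let $P(z,\zeta)=(1-|z|^2)/|\zeta-z|^2$ be the Poisson kernel of the unit disk $\bD$. To an analytic self-map $\varphi$ of $\bD$ and a point $\eta\in\bT=\partial\bD$ one attaches the \emph{Clark measure} $\sigma_\eta$, determined by
\[
P(\varphi(z),\eta)=\int_\bT P(z,\zeta)\,d\sigma_\eta(\zeta),\qquad z\in\bD .
\]
These measures go back to Clark \cite{Clark} and Aleksandrov \cite{Ale}; the facts we need are in \cite{Sak}. The function $\varphi$ is inner exactly when $\sigma_1$ is singular, and $\sigma_1$ determines $\varphi$ if $\varphi(0)$ is required to be real. One can therefore prescribe a random singular measure and ask where the zeros $\lambda$ of the resulting inner function lie.

Huang and Saksman \cite{HS} took for $\sigma_1$ a Gaussian multiplicative chaos with parameter $\gamma\le\sqrt2$. They proved that $\varphi$ is almost surely a Blaschke product, and that $\sum(1-|\lambda|)^\beta$ converges for $\beta>1-\gamma^2/8$ and diverges for $\beta<1-\gamma^2/8$. They asked what happens for $\gamma>\sqrt2$, where the natural measures are atomic. Bellavita, Chalmoukis and Lamberti \cite{BCL} studied discrete measures $\sum c_n\delta_{\zeta_n}$ with independent uniform points $\zeta_n$. Again $\varphi$ is a Blaschke product. The series converges for $\beta>\alpha$ if $(c_n)\in\ell^\alpha$ with $1/2\le\alpha<1$, and diverges for $\beta<2-p$ if $c_n=n^{-p+o(1)}$ is decreasing.

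Both papers concern the exponent of convergence of the zeros. Here we determine their asymptotic number and position, for a family of measures which contains the chaos and passes from continuous to discrete measures.

The family is defined by the Schur algorithm. Put $T_b(w)=(b+w)/(1+\bar bw)$. Let $\alpha_1,\alpha_2,\dots$ be independent, rotation invariant random variables in $\bD$ such that, for some $\kappa>0$ and every $q\ge1$, as $j\to\infty$,
\begin{equation}\label{hyp}
\bE|\alpha_j|^2=\frac{4\kappa}{j}+O(j^{-2}),\qquad
\bE\Big(\frac{|\alpha_j|}{1-|\alpha_j|}\Big)^q=O(j^{-q/2}).
\end{equation}
We also assume $\bE|\alpha_1|^{-1/2}<\infty$. Define
\begin{equation}\label{phi}
\varphi_n(z)=zT_{\alpha_1}\big(zT_{\alpha_2}(\cdots zT_{\alpha_n}(0)\cdots)\big),\qquad \varphi=\lim_{n\to\infty}\varphi_n .
\end{equation}
By Geronimus' theorem \cite{Sim}, $\sigma_1$ is the probability measure with Verblunsky coefficients $(\alpha_j)$. The main example is
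\begin{equation}\label{beta}
\bP(|\alpha_j|^2>x)=(1-x)^{2j/\gamma^2},\qquad \kappa=\gamma^2/8 .
\end{equation}
Chhaibi and Najnudel \cite[Theorem 2.1]{CN} proved that for $\gamma\le\sqrt2$ this $\sigma_1$ has the law of the chaos $\mu_\gamma=\text{``}e^{\gamma X}\text{''}$ divided by its total mass. Here $X$ is the canonical field, with covariance $-\log|\zeta-\zeta'|$, and $\gamma=\sqrt2$ means the critical chaos. (Their parameter is our $\gamma/\sqrt2$.) For $\gamma>\sqrt2$ the measure $\sigma_1$ is almost surely discrete \cite[Section 2]{CN}, and we take it as the definition of $\mu_\gamma$.

Our first result is that Frostman's exceptional set is empty.

\begin{thm}\label{THM1}
For every $\kappa>0$, almost surely, $T_{-a}\circ\varphi$ is a Blaschke product for all $a\in\bD$.
\end{thm}

Let $\Lambda_a$ be the sequence of solutions of $\varphi(z)=a$, with multiplicity. Its distribution will be described by means of the function
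\[
\Xi(a,w)=\int_\bT\sqrt{P(a,\eta)P(w,\eta)}\,dm(\eta),
\]
where $m$ is normalized Lebesgue measure. We write $\Delta=(1-|w|^2)^2\partial\bar\partial$ for the hyperbolic Laplacian.

\begin{thm}\label{THM2}
Let $\kappa<1/2$. Almost surely, for all $a\in\bD$, the weak limit
\[
M_a=\lim_{n\to\infty}n^\kappa\,\Xi(a,\varphi_n(\xi))\,dm(\xi)
\]
exists, has full support in $\bT$ and is singular. The function $W(a)=M_a(\bT)$ satisfies $\Delta W=-W/4$.
\end{thm}

Since $P(\varphi_n,\eta)\,dm$ converges to $\sigma_\eta$, the measure $M_a$ is an average of renormalized square roots of all the Clark measures of $\varphi$. We can now state the main result, in which $\lambda/|\lambda|$ is read as $1$ if $\lambda=0$.

\begin{thm}\label{THM3}
Let $\kappa<1/2$. There is a constant $C_\kappa\in(0,\infty)$, depending only on $\kappa$, such that almost surely, for all $a\in\bD$ and all $\psi\in C(\bT)$,
\[
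\lim_{h\to0}\ h^{1-\kappa}\Big(\log\frac1h\Big)^{3/2}\sum_{\lambda\in\Lambda_a,\ |\lambda|<1-h}\psi\Big(\frac{\lambda}{|\lambda|}\Big)=C_\kappa\int_\bT\psi\,dM_a .
\]
\end{thm}

The points of $\Lambda_a$ are the eigenvalues of the contraction $S_\varphi+a\langle\cdot,S^*\varphi\rangle1$, where $S_\varphi$ is the compression of the shift $S$ to $H^2\ominus\varphi H^2$. Theorem \ref{THM3} is thus a Weyl law for all the contractive analogues of the Clark operators. For larger $\kappa$ the exponent changes.

\begin{thm}\label{THM4}
Let $\kappa\ge1/2$. Almost surely, for all $a\in\bD$, the series $\sum_{\lambda\in\Lambda_a}(1-|\lambda|)^\beta$ converges if $\beta>1/(4\kappa)$ and diverges if $\beta<1/(4\kappa)$.
\end{thm}

Because these statements hold for all $a$ simultaneously, they apply to the chaos without normalization, which is the setting of \cite{HS}.

\begin{cor}\label{COR}
The inner function with Clark measure $\sigma_1=\mu_\gamma$ is almost surely a Blaschke product, as are all its Frostman shifts. Its zeros satisfy the following almost surely.
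\begin{enumerate}[label=(\roman*)]
\item If $\gamma<2$, there is a random $c\in(0,\infty)$ such that
\[
\#\{\lambda:|\lambda|<1-h\}\sim c\,h^{\gamma^2/8-1}(\log1/h)^{-3/2}.
\]
In particular $\sum(1-|\lambda|)^{1-\gamma^2/8}<\infty$.
\item If $\gamma\ge2$, their exponent of convergence is $2/\gamma^2$.
\end{enumerate}
\end{cor}

Part (i) replaces the exponent of \cite{HS} by an asymptotic formula and settles the endpoint. It also shows that the zeros do not react when the Clark measure becomes discrete at $\gamma=\sqrt2$. Together, (i) and (ii) answer the supercritical question of \cite{HS} for the continuation \eqref{beta}.

\begin{rem}
For $\gamma<\sqrt2$ the corollary extends to fields $X$ with covariance $-\log|\zeta-\zeta'|+g(\zeta,\zeta')$, where $g\in W^{s,2}(\bT^2)$ and $s>1$, provided the covariance form is strictly positive on the nonzero mean zero elements of $W^{-1/2,2}(\bT)$. Indeed, by the Feldman--H\'ajek theorem the law of $X-\int X\,dm$ is equivalent to that of the canonical field. The extra factor $e^{-\gamma^2g(\zeta,\zeta)/2}$ in the chaos is, up to a constant, a Cameron--Martin shift, because the trace of $g$ on the diagonal lies in $W^{1/2,2}(\bT)$.

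We do not treat degenerate covariances, other constructions of supercritical chaos, or the independent atoms of \cite{BCL}. For $\kappa\ge1/2$ we obtain the exponent only.
\end{rem}

Several ideas come from earlier work. As in \cite{HS,BCL}, we reach the zeros through averages of $\log(1/|\varphi|)$. We regard the Schur algorithm as a random walk in the hyperbolic plane, in the spirit of \cite{KS,VV}. The power $3/2$ is that of Bougerol's local limit theorem \cite{Bou}, and the use of martingales with a complex parameter follows Biggins \cite{Big}. For real parameters and the law \eqref{beta}, closely related martingales were shown to converge to chaos measures in \cite{CN,LN}. The Blaschke products of the truncated circular ensembles \cite{LLN} have their Schur parameters in the opposite order and are different objects.

Section \ref{S2} sets up the random walk and proves Theorem \ref{THM1}. Theorems \ref{THM2} and \ref{THM3} are proved in Sections \ref{S3} and \ref{S4}. Section \ref{S5} contains the proofs of Theorem \ref{THM4} and Corollary \ref{COR}.

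\subsection{Notation}
Throughout, $r=1-h\ge1/2$, $\ell=\log(1/h)$, $Q(w)=(1-|w|^2)^{-1}$, $\js=1+|s|$ and $\cF_n=\sigma(\alpha_1,\dots,\alpha_n)$. The hyperbolic metric $2Q|dw|$ has distance $d$, area $V$ and Green function $G(a,w)=-\log|T_{-a}(w)|$. For a radial function $F$ we put $F(a,w)=F(T_{-a}(w))$. Constants in $\lesssim$, $\simeq$ and $O(\cdot)$ may depend on the laws of the $\alpha_j$ and on fixed exponents and test functions. We use \eqref{hyp} for finitely many $q$ only, and we fix $j_0$ beyond which those moments are finite.

\section{Proof of Theorem \ref{THM1}}\label{S2}

We recall some classical facts \cite[Introduction, \S4]{Hel}. The hyperbolic gradient of $\log P(\cdot,\eta)$ has length one, and for every automorphism $g$ of $\bD$,
\begin{equation}\label{cocycle}
P(g(w),\eta)=P(g(0),\eta)\,P(w,g^{-1}(\eta)).
\end{equation}
The spherical functions $\Phi_s(w)=\int P(w,\eta)^s\,dm(\eta)$ are radial and satisfy $\Phi_s=\Phi_{1-s}$, $\Delta\Phi_s=s(s-1)\Phi_s$ and
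\begin{equation}\label{addition}
\Phi_s(a,w)=\int_\bT P(a,\eta)^{1-s}P(w,\eta)^s\,dm(\eta).
\end{equation}
Thus $\Xi=\Phi_{1/2}$. This function decreases with $|w|$ and, with $d=d(0,w)$,
\begin{equation}\label{Xi}
\Xi(w)\simeq(1+d)e^{-d/2},\qquad |\Phi_{1/2+i\tau}(w)-\Xi(w)|\le\tau^2d^2\,\Xi(w).
\end{equation}
The second bound holds because $\Phi_{1/2+i\tau}$ is real and $|\log P|\le d$.

For $0<\Re s\le1$ set
\[
\kappa_s=4\kappa s(1-s),\qquad p_j(s)=\bE\Phi_s(\alpha_j),\qquad \Pi_{k,n}(s)=\prod_{k<j\le n}p_j(s),\qquad \Pi_n=\Pi_{0,n}.
\]
We have $|p_j(s)|\le p_j(\Re s)\le1$. Taylor's formula and \eqref{hyp} give
\begin{equation}\label{pj}
p_j(s)=1-\kappa_s/j+O(\js^4j^{-2}),\qquad j\ge j_0 .
\end{equation}
In particular, for real $s$, the sequence $n^{\kappa_s}\Pi_n(s)$ has a finite positive limit.

Let $\varphi^{(j)}$ be defined as $\varphi$, from the sequence $\alpha_{j+1},\alpha_{j+2},\dots$. For $\xi\in\bT$ put
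\[
R_j=T_{\xi^j\alpha_j},\qquad g_n=R_1\circ\dots\circ R_n,\qquad w_j=\xi^j\varphi^{(j)}(r\xi),\qquad v_j=R_j(w_j).
\]
Since $\xi T_b(w)=T_{\xi b}(\xi w)$, we have
\[
w_0=\varphi(r\xi),\qquad w_{j-1}=rv_j,\qquad g_n(0)=\varphi_n(\xi).
\]
The variable $w_j$ is rotation invariant and independent of $\cF_j$, and its law does not depend on $\xi$. By \eqref{cocycle},
\begin{equation}\label{mean}
\bE P(\varphi_n(\xi),\eta)^s=\Pi_n(s),\qquad
\bE\big[P(g_n(w_n),\eta)^s\,\big|\,\cF_n\big]=P(\varphi_n(\xi),\eta)^s\,\bE\Phi_s(w_n).
\end{equation}
Let $w_j^N$ be the solution of the same recursion started from $w_N^N=0$. Two Schur functions with the same first $k$ parameters share their first $k$ Taylor coefficients, so
\begin{equation}\label{trunc}
|w_j-w_j^N|\le2r^{N-j}.
\end{equation}
Finally, $Q(T_bw)=Q(b)Q(w)|1+\bar bw|^2$. Terms linear in $\alpha_j$ have mean zero, and hence
\begin{equation}\label{Qmom}
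\bE Q(T_{\alpha_j}w)^q\le(1+C_q/j)\,Q(w)^q,\qquad j\ge j_0 .
\end{equation}

The first lemma shows that the factors $r$ keep $w_j$ away from the circle.

\begin{lem}\label{wall}
For $j_0\le j\le1/h$ we have $\bE Q(w_j)+\bE Q(v_j)\lesssim(jh)^{-1}$. For $0<b<1$ and $1\le j\le1/h$,
\[
e_j(b):=\bE\int_r^1Q(\rho v_j)^b\,d\rho\lesssim h(jh)^{-b}.
\]
\end{lem}

\begin{proof}
We have $1/Q(rv)=r^2/Q(v)+1-r^2$, so $Q(rv)$ is a concave increasing function of $Q(v)$. By Jensen's inequality and \eqref{Qmom}, the numbers $x_j=1/\bE Q(w_j)$ satisfy
\[
x_{j-1}\ge r^2(1+C/j)^{-1}x_j+1-r^2 .
\]
Iterating from $2j$ down to $j$ gives $x_j\gtrsim jh$, and the bound for $v_j$ follows from \eqref{Qmom}. Jensen's inequality then bounds $e_j(b)$ for $j\ge j_0$. For $j<j_0$ use $Q(\rho v_j)\le(1-\rho)^{-1}$.
\end{proof}

Let $\beta_c=1-\kappa$ if $\kappa\le1/2$, and $\beta_c=1/(4\kappa)$ if $\kappa\ge1/2$.

\begin{lem}\label{first}
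We have $\bE(1-|\varphi(r\xi)|^2)\lesssim\ell\,h^{1-\beta_c}$.
\end{lem}

\begin{proof}
Take $t=1/2$ if $\kappa\le1/2$, and $t=1-1/(4\kappa)$ otherwise. Then $\kappa_t=1-\beta_c\le t$. The circular means of the subharmonic function $w\mapsto|1+\bar bw|^{-2t}$ increase with $|w|$, so $\bE Q(v_j)^{-t}\le p_j(t)\,\bE Q(w_j)^{-t}$. Also $|\partial_\rho Q(\rho v)^{-t}|\le2Q(\rho v)^{1-t}$. Therefore
\[
\bE Q(w_{j-1})^{-t}\le p_j(t)\,\bE Q(w_j)^{-t}+2e_j(1-t).
\]
Iterating up to $\lfloor1/h\rfloor$ and using Lemma \ref{wall}, we get
\[
\bE Q(w_0)^{-1}\le\bE Q(w_0)^{-t}\lesssim h^{\kappa_t}+h^t\sum_{j\le1/h}j^{t-\kappa_t-1}\lesssim\ell\,h^{\kappa_t}.\qedhere
\]
\end{proof}

The next lemma controls the logarithmic singularity for all $a$ at once.

\begin{lem}\label{small}
Let $S(h)=\sup_{a}\int\log^+\big(h^8/|\varphi(r\xi)-a|\big)\,dm(\xi)$. Then $\bE S(h)\lesssim h^2$.
\end{lem}

\begin{proof}
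Let $|z|=|z'|=r$, $w=\varphi^{(1)}(z)$, $w'=\varphi^{(1)}(z')$ and $\alpha_1=\rho\omega$ with $\omega\in\bT$. Then
\[
4|\varphi(z)-\varphi(z')|\ge\big|z(\alpha_1+w)(1+\bar\alpha_1w')-z'(\alpha_1+w')(1+\bar\alpha_1w)\big|.
\]
Given $\rho,w,w'$, the right side is the modulus of a quadratic polynomial in the uniform variable $\omega$, with leading coefficient $\rho(z-z')$. A monic quadratic has modulus less than $x$ on a subset of $\bT$ of measure $O(\sqrt x)$. Since $\bE\rho^{-1/2}<\infty$, we obtain $\bP(|\varphi(z)-\varphi(z')|<x)\lesssim(x/|z-z'|)^{1/2}$.

Put $D(x)=\sup_am\{\xi:|\varphi(r\xi)-a|<x\}$. Then
\[
\bE D(x)^2\le\iint\bP\big(|\varphi(r\xi)-\varphi(r\xi')|<2x\big)\,dm(\xi)\,dm(\xi')\lesssim\sqrt x .
\]
It remains to note that $S(h)\le\int_0^{h^8}D(x)\,dx/x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM1}]
Let $h$ run through the sequence $h_i=e^{-\sqrt i}$, for which $\ell=\sqrt i$ and $h_{i+1}/h_i\to1$. By Lemmas \ref{first} and \ref{small} and the Borel--Cantelli lemma, almost surely, for large $i$,
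\begin{equation}\label{as}
\int_\bT(1-|\varphi(r\xi)|^2)\,dm(\xi)\le\ell^4h^{1-\beta_c},\qquad S(h)\le h .
\end{equation}
If $|T_{-a}(w)|\ge1/2$, then $G(a,w)\lesssim Q(a)(1-|w|^2)$. Otherwise $Q(a)(1-|w|^2)\gtrsim1$, and we use the bound, valid for all $a$ and $w$,
\begin{equation}\label{Gsplit}
G(a,w)\le C\ell+\log^+(h^8/|w-a|).
\end{equation}
Thus $\int G(a,\varphi(r\xi))\,dm\lesssim Q(a)\ell^5h^{1-\beta_c}\to0$ for all $a$. The integral is monotone in $r$, and its convergence to zero characterizes Blaschke products \cite[Theorem II.2.4]{Gar}.
\end{proof}

By Jensen's formula the last integral equals $\sum_{\lambda\in\Lambda_a}\log(1/\max(r,|\lambda|))$. So we have also shown that almost surely, for all $a$ and all small $h$,
\begin{equation}\label{upper}
\#\{\lambda\in\Lambda_a:|\lambda|<1-h\}\lesssim Q(a)\,\ell^5h^{-\beta_c}.
\end{equation}

\section{Proof of Theorem \ref{THM2}}\label{S3}

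Fix $\psi\in C(\bT)$ and put
\[
Z_n(s,\eta)=\int_\bT\psi(\xi)P(\varphi_n(\xi),\eta)^s\,dm(\xi).
\]
To first order, $\alpha_j$ acts on this integral through the $j$-th Fourier coefficient of a function which is almost a martingale in $j$. Bessel's inequality then controls all these contributions together.

\begin{lem}\label{bessel}
Let $t=\Re s\in(0,1/2]$ satisfy $8\kappa t^2<1$. Then for $j_0\le k\le n$ and $\eta\in\bT$,
\[
\bE\big|Z_n(s,\eta)-\Pi_{k,n}(s)Z_k(s,\eta)\big|^2\lesssim\js^6\,n^{-2\kappa_t}k^{8\kappa t^2-1}.
\]
\end{lem}

\begin{proof}
Let $A_j=P(\varphi_j(\xi),\eta)$ and $u_j=g_j^{-1}(\eta)\in\bT$. With $b=\xi^j\alpha_j$ we have
\[
A_j=A_{j-1}P(b,u_{j-1}),\qquad u_j=T_{-b}(u_{j-1}),\qquad \bE A_j^{2t}\simeq j^{-\kappa_{2t}}.
\]
The variables $D_j=Z_j-p_j(s)Z_{j-1}$ are martingale differences. Set $N_j=\psi A_j^su_j$ and $N_j'=\psi A_j^s\bar u_j$, regarded as functions of $\xi$. Since
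\[
P(b,u)^s=1+s(\bar bu+b\bar u)+O\big(\js^2|b|^2(1-|b|)^{-3}\big),
\]
we can write
\[
D_j=s\bar\alpha_j\widehat N_{j-1}(j)+s\alpha_j\widehat{N'}_{j-1}(-j)+E_j,\qquad \bE|E_j|^2\lesssim\js^4j^{-2-\kappa_{2t}}.
\]
By rotation invariance $\bE[N_j\,|\,\cF_{j-1}]=c_jN_{j-1}$, where
\[
c_j=\bE\big[P(\alpha_j,1)^sT_{-\alpha_j}(1)\big]=1+O(\js^2/j).
\]
Hence, for $J<j\le2J$,
\[
N_{j-1}=\bE\Big[N_{2J}+\sum_{i=j}^{2J}(1-c_i)N_{i-1}\,\Big|\,\cF_{j-1}\Big].
\]
Take the $j$-th Fourier coefficient. Conditional expectation contracts $L^2(\bP)$, so the inequalities of Minkowski and Bessel give
\[
\Big(\sum_{J<j\le2J}\bE|\widehat N_{j-1}(j)|^2\Big)^{1/2}\le\Big(1+\sum_{J<i\le2J}|1-c_i|\Big)\max_{J\le i\le2J}\|N_i\|_{L^2(\bP\otimes m)}\lesssim\js^2J^{-\kappa_{2t}/2}.
\]
The same holds for $N'$. As $\alpha_j$ is independent of $\cF_{j-1}$, it follows that
\[
\sum_{J<j\le2J}\bE|D_j|^2\lesssim\js^6J^{-1-\kappa_{2t}}.
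\]
Now $Z_n-\Pi_{k,n}Z_k=\sum_{k<j\le n}\Pi_{j,n}D_j$ is an orthogonal sum, $|\Pi_{j,n}(s)|\lesssim(j/n)^{\kappa_t}$, and $2\kappa_t-\kappa_{2t}=8\kappa t^2$. Summing over $J=k,2k,4k,\dots$ proves the lemma.
\end{proof}

\begin{lem}\label{positive}
Let $0<t\le1/2$ and $8\kappa t^2<1$, and let $\psi\ge0$, $\psi\not\equiv0$. Then $n^{\kappa_t}\int\psi\,\Phi_t(\varphi_n)\,dm$ converges almost surely and in $L^2$, and the limit is almost surely positive.
\end{lem}

\begin{proof}
The nonnegative martingale $\Pi_n(t)^{-1}\int Z_n(t,\eta)\,dm(\eta)$ is bounded in $L^2$ by Lemma \ref{bessel}. Its limit therefore has mean $\int\psi\,dm>0$. The gradient bound for $\log P$ gives the Harnack inequality
\begin{equation}\label{harnack}
\Phi_t(a,w)\le e^{t\,d(a,a')}\Phi_t(a',w).
\end{equation}
Consequently $\Phi_t(g_k(w))$ and $\Phi_t(w)$ are comparable, uniformly in $\xi$ and $w$, with constants depending only on $|\alpha_1|,\dots,|\alpha_k|$. Positivity of the limit is thus a tail event, and Kolmogorov's zero-one law applies.
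\end{proof}

\begin{proof}[Proof of Theorem \ref{THM2}]
By \eqref{addition}, $\Pi_n(1/2)^{-1}\int\psi\,\Xi(a,\varphi_n)\,dm$ is a nonnegative martingale for each $a\in\bD$ and $\psi\ge0$. Almost surely it converges for countable dense sets of $a$ and $\psi$. By \eqref{harnack} the limits $M_a$ then exist for all $a$, locally uniformly, and are comparable to each other. They have full support by Lemma \ref{positive} with $t=1/2$. The function $W$ is a locally uniform limit of solutions of $\Delta W=-W/4$, hence a solution.

For singularity, consider the measure $M_0(d\xi)\,\bP(d\omega)$. By the $L^2$ convergence, its density with respect to $m\otimes\bP$ on the $\sigma$-algebra generated by $\xi$ and $\cF_n$ is a constant multiple of $X_n=\Xi(\varphi_n(\xi))/\Pi_n(1/2)$. Since $\Xi^{1/2}\lesssim Q^{-1/5}\lesssim P(\cdot,1)^{1/5}$, we have
\[
\bE X_n^{1/2}\lesssim n^{\kappa/2}\Pi_n(1/5)\simeq n^{\kappa/2-16\kappa/25}\to0 .
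\]
The martingale $X_n$ therefore tends to zero, so the measure is singular with respect to $m\otimes\bP$. By Fubini's theorem $M_0$ is almost surely singular.
\end{proof}

\section{Proof of Theorem \ref{THM3}}\label{S4}

In this section $\kappa<1/2$, $\varepsilon=(1/2-\kappa)/2$ and $s=1/2+i\tau$ with $\tau\ge0$. We first show that the factors $r$ may be removed from the early steps of the recursion.

\begin{lem}\label{remove}
For $0\le k\le n\le1/h$ and $\xi,\eta\in\bT$,
\[
\bE\big|P(g_k(w_k),\eta)^s-P(g_n(w_n),\eta)^s\big|\lesssim\js\,h^\kappa(nh)^\varepsilon .
\]
\end{lem}

\begin{proof}
We have $g_{j-1}(w_{j-1})=g_{j-1}(rv_j)$ and $g_j(w_j)=g_{j-1}(v_j)$. By the gradient bound, the values of $P(\cdot,\eta)^s$ at these two points differ by at most
\[
2|s|\int_r^1P(g_{j-1}(\rho v_j),\eta)^{1/2}Q(\rho v_j)\,d\rho .
\]
The variable $v_j$ is rotation invariant and independent of $g_{j-1}$. By \eqref{cocycle}, the expectation of this bound is $2|s|\Pi_{j-1}(1/2)\,\bE\int_r^1(Q\Xi)(\rho v_j)\,d\rho$. Let $b=1-\kappa-\varepsilon$. Since $b>1/2$, we have $Q\Xi\lesssim Q^b$, and Lemma \ref{wall} bounds the sum over $j\le n$ by
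\[
C\js\sum_{j\le n}j^{-\kappa}h(jh)^{-b}\lesssim\js\,h^\kappa(nh)^\varepsilon.\qedhere
\]
\end{proof}

\begin{lem}\label{constant}
There is $\mathfrak c\in(0,\infty)$, depending only on $\kappa$, such that $\bE\Xi(w_n)\sim\mathfrak c\,(nh)^\kappa$ as $n\to\infty$ and $nh\to0$.
\end{lem}

\begin{proof}
Fix $0<x\le1<X$ and let $N=\lfloor X/h\rfloor$. Consider the Markov chain $w_j^N$ as $j$ decreases from $N$ to $\lfloor x/h\rfloor$, and put $y=jh$. Uniformly for $|w|\le1$,
\[
rT_b(w)-w=-hw+b-\bar bw^2-|b|^2w+\bar b^2w^3+O\big(h|b|+|b|^3(1-|b|)^{-1}\big).
\]
So one step has mean $-(1+4\kappa/y)wh+o(h)$ and third absolute moment $O(h^{3/2})$. Up to $o(h)$, its covariance is that of $(4\kappa h/y)^{1/2}(B-\bar Bw^2)$, with $B$ a standard complex Gaussian.

These coefficients are smooth on $\overline\bD\times[x,X]$, so the corresponding martingale problem is well posed. By the diffusion approximation theorem \cite[Theorem 7.4.1]{EK}, $w^N_{\lfloor x/h\rfloor}$ converges in law as $h\to0$, and the limit depends only on $\kappa,x,X$. Letting $X\to\infty$ and using \eqref{trunc}, we see that $w_{\lfloor x/h\rfloor}$ converges in law as well. Since $\Xi$ is continuous on $\overline\bD$, the limit
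\[
c(x)=\lim_{h\to0}x^{-\kappa}\,\bE\Xi(w_{\lfloor x/h\rfloor})
\]
exists and depends only on $\kappa$ and $x$. As $\Xi\ge(4Q)^{-1/2}$, Lemma \ref{wall} gives $c(1)>0$.

The sequence $\Pi_j(1/2)\bE\Xi(w_j)$ is nonincreasing, because $\bE\Xi(rv_j)\ge\bE\Xi(v_j)=p_j(1/2)\bE\Xi(w_j)$. By \eqref{mean} and Lemma \ref{remove}, it drops by $O(h^\kappa x^\varepsilon)$ between $n$ and $\lfloor x/h\rfloor$. Hence all limit points of $(nh)^{-\kappa}\bE\Xi(w_n)$ lie in $[c(x),c(x)+Cx^\varepsilon]$. Letting $x\to0$ proves the lemma, with $\mathfrak c=\lim_{x\to0}c(x)\ge c(1)$.
\end{proof}

Fix $K>8$, to be chosen later. From now on $h$ is small and
\[
k=\lceil\ell^K\rceil,\qquad n=\lfloor1/(kh)\rfloor .
\]
We write $O_*(x)$ for a possibly random quantity whose $L^2$ norm is at most $C\js^p\ell^Cx$, where $p$ is an absolute constant and $C$ may depend on $K$. The next lemma shows that the late steps at different points of the circle are almost independent.

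\begin{lem}\label{decor}
Uniformly in $\xi,\xi',u,u'\in\bT$,
\[
\operatorname{Cov}\big(P(w_n(\xi),u)^s,P(w_n(\xi'),u')^s\big)=O_*\Big(n^{-1/2}+\min\Big\{1,\frac1{n|\xi-\xi'|}\Big\}\Big).
\]
\end{lem}

\begin{proof}
The covariance has modulus at most $\bE P(w_n,u)=1$, so it suffices to prove the bound without the minimum. Let $N=\lceil\ell^2/h\rceil$ and replace $w_j$ by $w_j^N$ for $n\le j\le N$. By \eqref{trunc} this changes $P(w_n,u)^s$ by $O(\js h^{-2}e^{-\ell^2/2})$, which is negligible. We drop the superscript. Since $N/n\lesssim\ell^{K+2}$, \eqref{Qmom} shows that every fixed power of $Q(w_j)$ is $O_*(1)$.

Put $f_n=P(\cdot,u)^s$ and $f_j(w)=\bE f_{j-1}(rT_{\alpha_j}w)$ for $n<j\le N$. Then $f_j=\bE H^s$ with $H=P(\cdot,u)\circ R$, where $R$ is a random analytic self-map of $\bD$ and $R(0)$ is rotation invariant. So $H$ is positive and harmonic, with $\bE H(0)=1$. Harnack's inequality gives, for Euclidean derivatives,
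\begin{equation}\label{deriv}
|\nabla^if_j|\lesssim\js^iQ^{i+1/2},\qquad 0\le i\le3 .
\end{equation}
Define $f_j'$ in the same way from $P(\cdot,u')^{\bar s}$.

Let $L=\partial-\bar w^2\bar\partial$ and $\bar L=\bar\partial-w^2\partial$. If the derivatives of $F$ up to order two are bounded by $BQ^q$, Taylor's formula gives
\begin{equation}\label{taylor}
F(rT_bw)=F(w)+b\,LF(w)+\bar b\,\bar LF(w)+O\big(B(h+|b|^2)(Q(b)Q(w))^{q'}\big)
\end{equation}
for some $q'=q'(q)$. If three derivatives are so bounded, the formula may be differentiated once in $w$. We apply it with $b=\xi^j\alpha_j$, noting that $h\le1/n$ and that the linear terms have mean zero. This gives, for some absolute $q$,
\begin{equation}\label{slow}
|f_j-f_{j-1}|+|\nabla(f_j-f_{j-1})|\lesssim\js^3Q^q/n .
\end{equation}

The sequences $X_j=f_j(w_j(\xi))$ and $X_j'=f_j'(w_j(\xi'))$ are martingales as $j$ decreases from $N$ to $n$, and they are constant at $j=N$. By \eqref{taylor} and \eqref{slow},
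\[
X_{j-1}-X_j=\xi^j\alpha_j\,Lf_{j-1}(w_j(\xi))+\bar\xi^j\bar\alpha_j\,\bar Lf_{j-1}(w_j(\xi))+O_*(1/n),
\]
and similarly for $X'$. The covariance is the sum of the expected products of these increments. Since $\bE\alpha_j^2=0$, it equals
\[
\sum_{n<j\le N}\bE|\alpha_j|^2\big((\xi\bar\xi')^j\Gamma_j+(\bar\xi\xi')^j\Gamma_j'\big)+O_*(Nn^{-3/2}).
\]
Here $\Gamma_j=\bE[Lf_{j-1}(w_j(\xi))\,\bar Lf'_{j-1}(w_j(\xi'))]$, and $\Gamma_j'$ has $L$ and $\bar L$ interchanged.

By \eqref{deriv}, $\Gamma_j=O_*(1)$. Moreover $\Gamma_{j+1}-\Gamma_j=O_*(1/n)$. Indeed, replacing $f_{j-1},f'_{j-1}$ by $f_j,f_j'$ costs $O_*(1/n)$ by \eqref{slow}. Replacing $w_j$ by $w_{j+1}$ in both factors costs the same by \eqref{taylor}, because the terms linear in $\alpha_{j+1}$ have mean zero. With \eqref{hyp}, it follows that the sequence $\bE|\alpha_j|^2\,\Gamma_j$ has supremum and total variation $O_*(1/n)$ on $n<j\le N$. The same is true with $\Gamma_j'$. Summation by parts bounds the displayed sum by $O_*(1/(n|\xi-\xi'|))$.
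\end{proof}

We combine the three ranges of coefficients. Let $Y(s,\eta)=\int\psi(\xi)P(\varphi(r\xi),\eta)^s\,dm(\xi)$.

\begin{prop}\label{conc}
There is an absolute constant $p$ such that, uniformly in $\tau$ and $\eta$,
\[
\bE\big|Y(s,\eta)-\Pi_{k,n}(s)\,\bE[\Phi_s(w_n)]\,Z_k(s,\eta)\big|\lesssim\js^ph^\kappa k^{-\varepsilon}.
\]
\end{prop}

\begin{proof}
By Lemma \ref{remove}, we may replace $Y$ by
\[
\widetilde Y=\int\psi\,P(g_n(w_n),\eta)^s\,dm=\int\psi\,A_n^s\,P(w_n,u_n)^s\,dm,
\]
where $A_n$ and $u_n$ are as in the proof of Lemma \ref{bessel}. These two functions are $\cF_n$-measurable, while $w_n$ is independent of $\cF_n$. The kernel $\min\{1,1/(n|\xi-\xi'|)\}$ has integral $O(\ell/n)$ in each variable. So Lemma \ref{decor} and Schur's test give
\[
\operatorname{Var}(\widetilde Y\,|\,\cF_n)\le C\js^p\ell^C\Big(n^{-1/2}\Big(\int A_n^{1/2}\,dm\Big)^2+n^{-1}\int A_n\,dm\Big).
\]
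Since $\bE A_n^{1/2}\simeq n^{-\kappa}$ and $\bE A_n=1$, we get
\[
\bE\big|\widetilde Y-\bE[\widetilde Y\,|\,\cF_n]\big|=O_*(n^{-\kappa-1/4}+n^{-1/2}).
\]
This is an admissible error because $\kappa<1/2$. Finally $\bE[\widetilde Y\,|\,\cF_n]=Z_n\,\bE\Phi_s(w_n)$, and $|\bE\Phi_s(w_n)|\lesssim(nh)^\kappa$ by Lemma \ref{constant}. By Lemma \ref{bessel}, replacing $Z_n$ by $\Pi_{k,n}Z_k$ costs $O(\js^3h^\kappa k^{\kappa-1/2})$.
\end{proof}

We now recall the spherical inversion formula \cite{Hel}. Let $F$ be a smooth radial function such that $\Delta^jF=O(e^{-d(0,\cdot)})$ for every $j\geq0$, and put $\widehat F(\tau)=\int F\,\Phi_{1/2+i\tau}\,dV$. Then
\begin{equation}\label{inv}
F(a,w)=\int_0^\infty\widehat F(\tau)\,\Phi_{1/2+i\tau}(a,w)\,d\nu(\tau),\qquad d\nu=\frac{\tau\tanh\pi\tau}{2\pi}\,d\tau .
\end{equation}
The transform turns hyperbolic convolutions into products, and $\widehat G(\tau)=2\pi/(1/4+\tau^2)$.

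\begin{prop}\label{llt}
Let $F=F_h$ be a family of such functions. Suppose that $|\widehat F(\tau)|\le C_q(1+\tau/\ell)^{-q}$ for every $q$, and that $\widehat F(\tau)\to b$ as $h\to0$, uniformly for $\tau\le\ell^{-1/3}$. Then almost surely, for all $a\in\bD$, along the sequence $h=h_i$,
\[
h^{-\kappa}\ell^{3/2}\int_\bT\psi(\xi)F(a,\varphi(r\xi))\,dm(\xi)\longrightarrow\frac{\sqrt\pi\,b\,\mathfrak c}{64\,\kappa^{3/2}}\int_\bT\psi\,dM_a .
\]
\end{prop}

\begin{proof}
By \eqref{inv} and \eqref{addition}, the integral on the left is
\[
\int_0^\infty\widehat F(\tau)\int_\bT P(a,\eta)^{\bar s}\,Y(s,\eta)\,dm(\eta)\,d\nu(\tau).
\]
Replace $Y$ by its approximation from Proposition \ref{conc}. The error is at most $2Q(a)^{1/2}\mathcal E$, where $\mathcal E$ does not depend on $a$ and $\bE\mathcal E\lesssim\ell^{p+2}h^\kappa k^{-\varepsilon}$. Choose $K$ with $K\varepsilon\ge p+8$. Then $\bP(\mathcal E>h^\kappa\ell^{-2})\lesssim\ell^{-4}=i^{-2}$, so almost surely the error is negligible.

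We are left with $\int\widehat F\,I\,d\nu$, where
\[
I(\tau)=\Pi_{k,n}(s)\,\bE[\Phi_s(w_n)]\int_\bT\psi\,\Phi_s(a,\varphi_k)\,dm .
\]
Fix a realization for which Theorem \ref{THM2} holds, and fix $a$. The last two factors of $I$ are $O((nh)^\kappa)$ and $O(k^{-\kappa})$, so $I(\tau)=O(h^\kappa)$. By the decay of $\widehat F$, the range $\tau>\ell^2$ is negligible. For $\tau\le\ell^2$, formula \eqref{pj} and $K>8$ give, uniformly,
\[
\Pi_{k,n}(s)=(1+o(1))(k/n)^{\kappa+4\kappa\tau^2},\qquad\text{and}\qquad\log(n/k)\sim\ell .
\]
Hence the range $\ell^{-1/3}\le\tau\le\ell^2$ contributes $O(h^\kappa e^{-c\ell^{1/3}})$ for some $c>0$.

Let $\tau\le\ell^{-1/3}$. Distinguishing $d\le3\log k$ from $d>3\log k$ in \eqref{Xi}, we find
\[
|\Phi_s-\Xi|\lesssim\tau^2\big((\log k)^2\,\Xi+k^{-1}\big)=o(\Xi+k^{-\kappa}).
\]
Since $nh\sim1/k$, we may replace $\Phi_s$ by $\Xi$ in both of the last two factors of $I$. Lemma \ref{constant} and Theorem \ref{THM2} then give, uniformly in this range,
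\[
I(\tau)=h^\kappa(k/n)^{4\kappa\tau^2}\Big(\mathfrak c\int\psi\,dM_a+o(1)\Big).
\]
To conclude, note that $d\nu\sim\frac12\tau^2d\tau$ near zero and that
\[
\frac12\int_0^\infty e^{-4\kappa\ell\tau^2}\tau^2\,d\tau=\frac{\sqrt\pi}{64}(\kappa\ell)^{-3/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM3}]
By density, it is enough to treat a countable family of strictly positive trigonometric polynomials $\psi$. Fix one of them.

Let $\chi_\delta\ge0$ be a smooth radial function with $\int\chi_\delta\,dV=1$, supported in $\{d(0,\cdot)\le\delta\}$, such that $\chi_\delta\gtrsim\delta^{-2}$ on $\{d(0,\cdot)\le\delta/2\}$ and $|\Delta^j\chi_\delta|\lesssim\delta^{-2-2j}$. Then
\[
|\widehat\chi_\delta(\tau)|\le C_q(1+\delta\tau)^{-q},\qquad\widehat\chi_\delta(\tau)=1+O(\delta^2(1+\tau^2)).
\]
Take $\delta=1/\ell$ and $G_\delta=G*\chi_\delta$. Proposition \ref{llt} applies to $G_\delta$ with $b=8\pi$, and to $\chi_{2\delta}$ with $b=1$. By the mean value property, $0\le G_\delta\le G$, and $G_\delta=G$ at distance greater than $\delta$ from the pole. Hence \eqref{Gsplit} gives
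\[
0\le(G-G_\delta)(a,w)\le C\ell^{-1}\chi_{2\delta}(a,w)+\log^+(h^8/|w-a|).
\]
Together with \eqref{as}, this shows that almost surely, for all $a$, along $h_i$,
\begin{equation}\label{green}
\int_\bT\psi(\xi)\,G(a,\varphi(r\xi))\,dm(\xi)\sim\frac{\pi^{3/2}\mathfrak c}{8\kappa^{3/2}}\,h^\kappa\ell^{-3/2}\int_\bT\psi\,dM_a .
\end{equation}

By Theorem \ref{THM1}, $G(a,\varphi(z))=\sum_{\lambda\in\Lambda_a}G(\lambda,z)$. Write $\lambda=\rho\omega$ with $\omega\in\bT$, and let $x=\min(r,\rho)$ and $y=\max(r,\rho)$. Expanding the logarithms gives, for every integer $q\ge1$,
\[
\int_\bT G(\lambda,r\xi)\,dm(\xi)=\log\frac1y,\qquad\int_\bT\xi^qG(\lambda,r\xi)\,dm(\xi)=\omega^qx^q\,\frac{y^{-q}-y^q}{2q}.
\]
Therefore
\[
\int_\bT\psi(\xi)G(\lambda,r\xi)\,dm(\xi)=\psi(\omega)\min(h,1-\rho)+O(h(1-\rho)).
\]
Let $N_\psi(h)$ denote the sum in the statement of the theorem. By the Blaschke condition, the left side of \eqref{green} equals $\int_0^hN_\psi(t)\,dt+O(h)$.

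This last integral is monotone in $h$ and $h_{i+1}/h_i\to1$. It is thus asymptotic to the right side of \eqref{green} as $h\to0$ without restriction. Since $N_\psi$ is monotone too, the monotone density theorem \cite[\S1.7.3]{BGT} allows us to differentiate the asymptotic relation. We obtain the theorem with
\[
C_\kappa=\frac{\pi^{3/2}\,\mathfrak c}{8\sqrt\kappa}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{THM4}}\label{S5}

The lower bound passes through the atoms of the Clark measures. We use three standard facts.

First, Frostman's formula gives the angular derivative of a Blaschke product $B$ as $|B'(\xi)|=\sum_{B(\lambda)=0}P(\lambda,\xi)$ \cite{AC}. Second, the atoms of $\sigma_\eta$ are the points where $\varphi=\eta$ and $|\varphi'|<\infty$, and their masses are $1/|\varphi'|$. Third, Aleksandrov's disintegration theorem states that $\int\sigma_\eta\,dm(\eta)=m$ \cite{Ale,Sak}. The following lemma is deterministic, and its first step is due to Protas \cite{Pro}.

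\begin{lem}\label{atoms}
Let $0<\beta<1/2$, and suppose that $T_{-a}\circ\varphi$ is a Blaschke product. Then
\[
\sup_n\ n^{1-\beta}\int_\bT\Phi_\beta(\varphi_n)\,dm\le C_{a,\beta}\sum_{\lambda\in\Lambda_a}(1-|\lambda|)^\beta .
\]
\end{lem}

\begin{proof}
Assume that the right side is finite. Since $1-\beta>1/2$, we have $\int P(\lambda,\xi)^{1-\beta}dm(\xi)\lesssim(1-|\lambda|)^\beta$. Frostman's formula and subadditivity give
\[
\int_\bT|\varphi'|^{1-\beta}\,dm\le C_{a,\beta}\sum_{\lambda\in\Lambda_a}(1-|\lambda|)^\beta .
\]
In particular $|\varphi'|<\infty$ almost everywhere. By disintegration, $\sigma_\eta$ is discrete for almost every $\eta$, and
\begin{equation}\label{masses}
\int_\bT\sum_\zeta\sigma_\eta(\{\zeta\})^\beta\,dm(\eta)=\int_\bT|\varphi'|^{1-\beta}\,dm .
\end{equation}

The functions $\varphi$ and $\varphi_n$ have the same Taylor coefficients up to order $n$. So $\sigma_\eta$ and $A_n\,dm$, where $A_n=P(\varphi_n,\eta)$, have the same Fourier coefficients of order at most $n$. Let $J_n\ge0$ be a trigonometric polynomial of degree at most $n$ with
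\[
\int J_n\,dm=1,\qquad J_n(\xi)\lesssim n(1+n|\xi-1|)^{-2/\beta}.
\]
A normalized power of a Fej\'er kernel will do. Then $J_n*A_n=J_n*\sigma_\eta$. Jensen's inequality and subadditivity yield
\[
\int A_n^\beta\,dm\le\int(J_n*\sigma_\eta)^\beta\,dm\le\sum_\zeta\sigma_\eta(\{\zeta\})^\beta\int J_n^\beta\,dm\lesssim n^{\beta-1}\sum_\zeta\sigma_\eta(\{\zeta\})^\beta .
\]
Integrating in $\eta$ and using \eqref{masses} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM4}]
Convergence for $\beta>1/(4\kappa)$ follows from \eqref{upper}. Let $0<\beta<1/(4\kappa)$ be rational. Then $\beta<1/2$ and $8\kappa\beta^2<2\beta<1$. By Lemma \ref{positive}, almost surely,
\[
n^{1-\beta}\int_\bT\Phi_\beta(\varphi_n)\,dm\sim c\,n^{(1-\beta)(1-4\kappa\beta)}\longrightarrow\infty
\]
for some random $c>0$. This event does not involve $a$. Theorem \ref{THM1} and Lemma \ref{atoms} therefore give divergence for all $a\in\bD$.
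\end{proof}

\begin{proof}[Proof of Corollary \ref{COR}]
For the law \eqref{beta} and $\theta=2/\gamma^2$ we have $\bE|\alpha_j|^2=(1+\theta j)^{-1}$ and
\[
\bE\big[|\alpha_j|^q(1-|\alpha_j|^2)^{-q}\big]=\theta j\,B(1+q/2,\theta j-q),\qquad-2<q<\theta j,
\]
where $B$ is Euler's beta function. So our hypotheses hold with $\kappa=\gamma^2/8$.

Let $t$ be the total mass of $\mu_\gamma$, and let $\varphi$ be the function with Clark measure $\mu_\gamma/t$. By \cite{CN} if $\gamma\le\sqrt2$, and by definition otherwise, $\varphi$ has the law described by \eqref{phi} and \eqref{beta}. The function with Clark measure $\mu_\gamma$ is $T_{-a}\circ\varphi$ with $a=(1-t)/(1+t)$, and its zeros form $\Lambda_a$. Although $a$ is random, Theorems \ref{THM1}, \ref{THM3} and \ref{THM4} apply, because they hold for all $a$ simultaneously. Convergence at the endpoint follows from $\int_0^{1/2}h^{-1}(\log1/h)^{-3/2}\,dh<\infty$.
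\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} P. R. Ahern and D. N. Clark, \emph{On inner functions with $H^p$-derivative}, Michigan Math. J. 21 (1974), 115--127.

\bibitem{Ale} A. B. Aleksandrov, \emph{Multiplicity of boundary values of inner functions}, Izv. Akad. Nauk Armyan. SSR Ser. Mat. 22 (1987), 490--503.

\bibitem{BCL} C. Bellavita, N. Chalmoukis and G. Lamberti, \emph{Discrete random Clark measures and associated inner functions}, arXiv preprint, July 2026.

\bibitem{Big} J. D. Biggins, \emph{Uniform convergence of martingales in the branching random walk}, Ann. Probab. 20 (1992), 137--151.

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{Bou} P. Bougerol, \emph{Th\'eor\`eme central limite local sur certains groupes de Lie}, Ann. Sci. \'Ecole Norm. Sup. 14 (1981), 403--432.

\bibitem{CN} R. Chhaibi and J. Najnudel, \emph{On the circle, Gaussian multiplicative chaos and beta ensembles match exactly}, arXiv:1904.00578.

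\bibitem{Clark} D. N. Clark, \emph{One dimensional perturbations of restricted shifts}, J. Analyse Math. 25 (1972), 169--191.

\bibitem{EK} S. N. Ethier and T. G. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem{Gar} J. B. Garnett, \emph{Bounded Analytic Functions}, revised first edition, Springer, 2007.

\bibitem{Hel} S. Helgason, \emph{Groups and Geometric Analysis}, Academic Press, 1984.

\bibitem{HS} Y. Huang and E. Saksman, \emph{Random analytic functions via Gaussian multiplicative chaos}, Ark. Mat. 63 (2025), 279--309.

\bibitem{KS} R. Killip and M. Stoiciu, \emph{Eigenvalue statistics for CMV matrices: from Poisson to clock via random matrix ensembles}, Duke Math. J. 146 (2009), 361--399.

\bibitem{LN} G. Lambert and J. Najnudel, \emph{Subcritical multiplicative chaos and the characteristic polynomial of the C$\beta$E}, arXiv:2407.19817.

\bibitem{LLN} Y. Li, M. Liu and J. Najnudel, \emph{Bulk limits of the truncated circular beta ensembles}, arXiv:2610.27753.

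\bibitem{Pro} D. Protas, \emph{Blaschke products with derivative in $H^p$ and $B^p$}, Michigan Math. J. 20 (1973), 393--396.

\bibitem{Sak} E. Saksman, \emph{An elementary introduction to Clark measures}, in Topics in Complex Analysis and Operator Theory, Univ. M\'alaga, 2007, 85--136.

\bibitem{Sim} B. Simon, \emph{Orthogonal Polynomials on the Unit Circle}, Parts 1 and 2, American Mathematical Society, 2005.

\bibitem{VV} B. Valk\'o and B. Vir\'ag, \emph{Continuum limits of random matrices and the Brownian carousel}, Invent. Math. 177 (2009), 463--508.

\end{thebibliography}

\end{document}
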